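# Scattering or finite-time blow-up for the inhomogeneous χ⁽²⁾ Schrödinger system, without symmetry or mass resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quadratic Schrödinger system with coefficient $|x|^{-\alpha}$ considered by Dinh and Esfahani. In the whole intercritical range, every $H^1$ solution below an optimal variational threshold either scatters or blows up in finite time. No symmetry, finite variance or mass resonance is assumed. This extends their scattering theorem to dimension two and raises the threshold whenever the phase mismatch is nonzero. We also exclude both infinite-time grow-up scenarios that they left open, the mass-critical one and the five-dimensional one. The main new step is an a priori bound for all global solutions in dimension five.

## 1. Introduction

We consider $U=(u,v):\mathbb R\times\mathbb R^d\to\mathbb C^2$ solving

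$$
i\partial_tu+\tfrac12\Delta u+|x|^{-\alpha}\bar uv=0,\qquad
i\partial_tv+\tfrac\kappa2\Delta v-\gamma v+\tfrac12|x|^{-\alpha}u^2=0. \tag{1.1}
$$

Throughout,

$$\kappa>0,\qquad \gamma\in\mathbb R,\qquad 2\le d\le5,\qquad \alpha>0,\qquad 4\le D:=d+2\alpha<6 .$$

The critical Sobolev index is $s_c=(D-4)/2$. Thus $D=4$ is mass-critical and $4<D<6$ is intercritical. The case $\kappa=\frac12$ is called mass resonance. We abbreviate (1.1) as $i\partial_tU+\mathcal AU+N(U)=0$, where $\mathcal A=\operatorname{diag}(\frac12\Delta,\frac\kappa2\Delta-\gamma)$. Put

$$M=\|u\|_2^2+2\|v\|_2^2,\qquad K=\|\nabla u\|_2^2+\kappa\|\nabla v\|_2^2,\qquad P=\operatorname{Re}\int|x|^{-\alpha}u^2\bar v,$$

$$G=K-\tfrac D2P,\qquad H=\tfrac12K+Q-P,\qquad Q=\begin{cases}\gamma\|v\|_2^2,&\gamma\ge0,\\ \frac{|\gamma|}2\|u\|_2^2,&\gamma<0.\end{cases}$$

The functional $H$ is the energy if $\gamma\ge0$, and the energy plus $\frac{|\gamma|}2M$ otherwise. By [DE, Proposition 1.1], each $U_0\in H^1$ generates a unique maximal solution $U\in C((-T_*,T^*);H^1)$. It conserves $M$ and $H$, and its $H^1$ norm diverges at a finite endpoint. The solution *scatters* if it is global and $\|U(t)-e^{it\mathcal A}U_\pm\|_{H^1}\to0$ as $t\to\pm\infty$ for some $U_\pm\in H^1$.

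For $D>4$ let $\sigma=\frac{6-D}{D-4}$. The sharp Gagliardo–Nirenberg inequality [DE, Section 2] reads

$$\tfrac D2P\le K\,\big(KM^\sigma/k_*\big)^{(D-4)/4}, \tag{1.2}$$

where $k_*$ is the value of $KM^\sigma$ at a ground state of the system with $\gamma=0$. Set $e_*=\frac{D-4}{2D}k_*$.

### Previous results

Dinh and Esfahani [DE, Theorems 1.4–1.6] proved the following.

* If $D>4$, $d\ge3$, $HM^\sigma<e_*$ and $K(U_0)M^\sigma<k_*$, the solution scatters. The case $d=2$ was left open.
* If $\sup_tG(U(t))<0$, the solution blows up in finite time, with two exceptions. These are $D=4$ with $\kappa\ne\frac12$, and $d=5$ with any $\kappa$. In these cases they obtain only blow-up *or* unbounded growth in infinite time.

Cardoso and Gil [CG] treat more general inhomogeneous quadratic systems with $\alpha<d/2$. They prove intercritical finite-time blow-up for radial data.

Grow-up has recently been excluded for related equations. Nguyen and Dinh did so for radial solutions of the mass-critical system with $\alpha=0$, $d=4$ [ND1], and for a mass-critical inhomogeneous biharmonic equation [ND2]. Yang [Y] and Liu and Yang [LY] did so for nonradial solutions of the scalar homogeneous NLS with $0<s_c\le\frac12$. To my knowledge, the three cases left open in [DE] have remained open for general data.

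### New results

For $D>4$ and $m>0$ define

$$h(m)=\inf\{H(V):\ V\in H^1\setminus\{0\},\ G(V)=0,\ M(V)\le m\}.$$

**Theorem 1.** *Let $4<D<6$, and let $0\ne U_0\in H^1$ satisfy $H(U_0)<h(M(U_0))$, so that $G(U_0)\neq0$.*

1. *If $G(U_0)>0$, the solution is global and scatters.*
2. *If $G(U_0)<0$, the solution blows up in finite time in both time directions.*

*Moreover, $h(m)\ge e_*m^{-\sigma}$, with strict inequality if $\gamma\ne0$. The level $h(m)$ is optimal, in the sense that there is a nonzero standing wave with $M\le m$ and $H=h(m)$.*

By (1.2), $0<KM^\sigma<k_*$ implies $G>0$. So Theorem 1 contains the scattering theorem of [DE].

**Theorem 2.** *Let $4\le D<6$. If $\sup_{0\le t<T^*}G(U(t))<0$, then $T^*<\infty$. In particular, every solution with $H<0$ blows up in finite time in both directions.*

**Theorem 3.** *Let $d=5$ and $0<\alpha<\frac12$. Every $H^1$ solution with $T^*=\infty$, of any mass and energy, satisfies*
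$$\sup_{t\ge0}\int_t^{t+1}K(U(s))\,ds<\infty .$$

We do not treat $\alpha=0$, the energy-critical case, or mass-critical scattering.

### Methods

The scattering proof follows the scheme of [DM, Mu, DE], with the two-dimensional idea of [ADM]. It never differentiates the nonlinearity, which removes the restriction $\alpha<d/2$. Variational thresholds such as $h$ are a standard device; see [MS] for a scalar inhomogeneous equation. The mass-critical blow-up proof adapts the idea of [ND1] of keeping the kinetic defect of a bounded virial field.

The main work is in dimension five. The method of [Y, LY] uses a virial field that follows the mass. The term created by the motion of this field has a good sign because the mass current is proportional to the momentum density. For $\kappa\ne\frac12$ this fails, and that term is as large as the main one. We use Yang's field only for a non-sharp estimate and argue instead with the time-integrated kinetic stress $S$ and pressure $q$.

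* An $\varepsilon$-regularity lemma confines the pressure far from the origin to a set of effective dimension less than two.
* On such a set the almost divergence-free tensor $S-q\,\mathrm{Id}$ behaves as if it had rank at most one. A heat-flow argument yields $4q\le\operatorname{tr}S-\sigma_1(S)$ on average, where $\sigma_1$ is the least eigenvalue.
* A moving virial field shows that $\sigma_1(S)$ cannot be negligible unless $q$ is.

For large kinetic energy these facts contradict energy conservation.

## 2. Preliminaries

Constants may depend on $d,\alpha,\kappa,\gamma$ and on the conserved quantities $M,H$. We write $B_R=B(0,R)$ and $K(t)=K(U(t))$. Since $\overline{U(-t)}$ also solves (1.1), we consider only positive times. We assume $U\neq0$.

Let $\|V\|_Y=\||x|^{-\alpha/3}V\|_3$. By [DE, Proposition 2.2 and Lemma 2.3],

$$|P(V)|\le\|V\|_Y^3\le CK(V)^{D/4}M(V)^{(6-D)/4}, \tag{2.1}$$

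and $P$ is weakly sequentially continuous on $H^1$.

Define the densities

$$\rho=|u|^2+2|v|^2,\qquad\tilde\rho=|u|^2+\kappa|v|^2,\qquad q=\tfrac12|x|^{-\alpha}\operatorname{Re}(u^2\bar v),$$
$$j=\operatorname{Im}(\bar u\nabla u+2\kappa\bar v\nabla v),\qquad p=\operatorname{Im}(\bar u\nabla u+\bar v\nabla v),$$
$$S_{ab}=\operatorname{Re}(\partial_a\bar u\,\partial_bu+\kappa\,\partial_a\bar v\,\partial_bv),\qquad k=\operatorname{tr}S .$$

Then $S\ge0$, $K=\int k$ and $G=\int(k-Dq)$. Also

$$\int(k-4q)=2H-2Q=O(1), \tag{2.2}$$

and for every $\xi\in\mathbb R^d$,

$$|\xi\cdot j|+|\xi\cdot p|+|\xi\cdot\nabla\tilde\rho|\le C\rho^{1/2}(S\xi\cdot\xi)^{1/2}. \tag{2.3}$$

Write $\operatorname{div}_\alpha X=|x|^{-2\alpha}\operatorname{div}(|x|^{2\alpha}X)=\operatorname{div}X+2\alpha\,x\cdot X/|x|^2$. The local conservation laws [DE, proof of Lemma 5.1] are $\partial_t\rho+\operatorname{div}j=0$ and

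$$\frac d{dt}\int X\cdot p=\int\Big(\partial_tX\cdot p+\nabla X:S+\tfrac14\nabla\operatorname{div}X\cdot\nabla\tilde\rho-q\operatorname{div}_\alpha X\Big). \tag{2.4}$$

Here $X(t,x)$ is smooth, is bounded together with its derivatives, and vanishes at $x=0$. For $H^1$ solutions, (2.4) is justified by the usual mollification. The nonlinear term passes to the limit because $|X|N(U)\in L^2$ when $d\le4$. When $d=5$ one uses $\nabla U\in L^{12/5}_{t,\rm loc}L^3_x$, which follows from the Strichartz theory [DE, Section 4].

Let $\vartheta$ be smooth, concave and nondecreasing, with $\vartheta(r)=r$ for $r\le1$ and $\vartheta$ constant for $r\ge2$. The field $X_R=R\,\vartheta(|x|/R)\,x/|x|$ satisfies $0\le\nabla X_R\le\mathrm{Id}$ and $|X_R|\le2R$. Hence

$$\int_{B_R}(k-Dq)-\mathcal E_R\le\frac d{dt}\int X_R\cdot p\le G+\mathcal E_R,\qquad\mathcal E_R=C\Big(R^{-2}+\int_{|x|>R}|q|\Big). \tag{2.5}$$

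## 3. The threshold and scattering

In this section $4<D<6$.

### 3.1. The threshold

Put $L=H-\frac2DG=\frac{D-4}{2D}K+Q$. The scaling $V^\lambda=\lambda^{d/2}V(\lambda\,\cdot)$ preserves $M$ and $Q$. It multiplies $K$ by $\lambda^2$ and $P$ by $\lambda^{D/2}$. If $P(V)>0$, then $G(V^\lambda)$ vanishes exactly at

$$\lambda(V)=\Big(\frac{2K(V)}{DP(V)}\Big)^{2/(D-4)}.$$

Consequently

$$h(m)\le\tfrac{D-4}{2D}\lambda(V)^2K(V)+Q(V)\qquad\text{if }P(V)>0,\ M(V)\le m. \tag{3.1}$$

By (1.2), every competitor for $h(m)$ has $\frac D2P=K\ge k_*m^{-\sigma}$. A minimizing sequence is bounded in $H^1$. A weak limit point $V$ has $P(V)>0$, $G(V)\le0$, $M(V)\le m$ and $L(V)\le h(m)$. Thus $\lambda(V)\le1$, and (3.1) forces $\lambda(V)=1$. So $V$ is a minimizer and

$$h(m)\ge e_*m^{-\sigma}+Q(V).$$

Both components of $V$ are nonzero, so $Q(V)>0$ if $\gamma\ne0$.

The function $V$ also minimizes

$$W\mapsto\tfrac12\lambda(W)^2K(W)+Q(W)-\lambda(W)^{D/2}P(W)$$

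on $\{P>0,\ M=M(V)\}$. The partial derivative in $\lambda$ vanishes at $\lambda(W)$, so the derivative of this functional at $V$ is $H'(V)$. By the Lagrange multiplier rule, $(e^{i\omega t}V_1,e^{2i\omega t}V_2)$ solves (1.1) for some $\omega\in\mathbb R$. This proves the last two assertions of Theorem 1.

Now let $H(U_0)<h:=h(M(U_0))$. Then $G(U(t))$ never vanishes, so its sign is constant. If it is negative, (3.1) gives $L(U(t))\ge h$. Hence $G(U(t))\le\frac D2(H-h)<0$, and part 2 of Theorem 1 follows from Theorem 2.

Assume for the rest of this section that $G>0$. Then $L(U(t))\le H<h$, so $U$ is global and bounded in $H^1$.

### 3.2. A Morawetz estimate

If $M(V)\le M(U_0)$ and $L(V)\le(1-\eta)h$, then (3.1) shows that either $P(V)\le0$ or $\lambda(V)^2\ge(1-\eta)^{-1}$. In both cases

$$G(V)\ge c_\eta K(V)\ge c_\eta'\|V\|_Y^3 .$$

Let $0\le\chi_R\le1$ be a standard cutoff, equal to $1$ on $B_{R/2}$ and supported in $B_R$. Integration by parts gives $K(\chi_RU)\le\int_{B_R}k+CR^{-2}$. Thus the preceding bound applies to $\chi_RU(t)$ for all large $R$, uniformly in $t$. With $y(t)=\|U(t)\|_Y$, (2.5) gives

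$$\frac d{dt}\int X_R\cdot p\ge cy^3-CR^{-\alpha}.$$

Integrate over an interval $J$ and take $R$ to be a large multiple of $|J|^{1/(1+\alpha)}$. We get

$$\int_Jy^3\,dt\le C|J|^{1/(1+\alpha)}\qquad(|J|\ge1). \tag{3.2}$$

### 3.3. Linear estimates

Put $\beta=D/6\in(\frac23,1)$, $a=\frac1{1-\beta}>3$, $a_0=\frac2\beta<3$ and $r=\frac{3d}{d-\alpha}$. The dual norm of $Y$ is $\|F\|_{Y^*}=\||x|^{\alpha/3}F\|_{3/2}$.

Hölder's inequality in Lorentz spaces gives $L^{r,3}\subset Y$ and $Y^*\subset L^{r',3/2}$. Real interpolation of the dispersive estimate, and Hölder's inequality, give

$$\|e^{it\mathcal A}F\|_Y\le C|t|^{-\beta}\|F\|_{Y^*},\qquad\|N(V)-N(W)\|_{Y^*}\le C(\|V\|_Y+\|W\|_Y)\|V-W\|_Y .$$

By $TT^*$ and the Hardy–Littlewood–Sobolev inequality, $\|e^{it\mathcal A}V\|_{L^{a_0}Y}\le C\|V\|_2$. If $V\in H^1$, then $e^{it\mathcal A}V$ is also bounded and uniformly continuous in $Y$. So it lies in $Z:=L^aY\cap L^\infty Y$ and tends to $0$ in $Y$.

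Let $\mathcal I[V]=\int_{t_*}^te^{i(t-s)\mathcal A}N(V(s))\,ds$. On any interval with endpoint $t_*$, the same tools give

$$\|\mathcal I[V]\|_{L^aY}\le C\|V\|_{L^aY}^2,\qquad\|\mathcal I[V]\|_Z\le C\|V\|_Z^2, \tag{3.3}$$

$$\|\mathcal I[V]-\mathcal I[W]\|_{L^\infty L^2\cap L^{a_0}Y}\le C(\|V\|_{L^aY}+\|W\|_{L^aY})\|V-W\|_{L^{a_0}Y}. \tag{3.4}$$

For the $L^\infty Y$ bound in (3.3), note that $|t|^{-\beta}$ lies in $L^1(|t|<1)$ and in $L^{(a/2)'}(|t|>1)$. For (3.4), note that $1/a_0'=1/a+1/a_0$.

### 3.4. Proof that $y\in L^a(0,\infty)$

By (3.3) and continuity, it suffices to make $e^{i(t-T)\mathcal A}U(T)$ small in $L^a([T,\infty);Y)$ for some $T$. For $1\le l<T$ write

$$e^{i(t-T)\mathcal A}U(T)=e^{it\mathcal A}U_0+W(t)+i\int_{T-l}^Te^{i(t-s)\mathcal A}N(U)\,ds,$$

where $W(t)=i\int_0^{T-l}e^{i(t-s)\mathcal A}N(U)\,ds$. This is a free wave with data $e^{-i(T-l)\mathcal A}U(T-l)-U_0$. It is therefore bounded in $L^\infty L^2\cap L^{a_0}Y$, uniformly in $T$ and $l$. We claim that

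$$\sup_{t\ge T}\|W(t)\|_Y\le Cl^{-c}\quad\text{for some }c>0. \tag{3.5}$$

If $d=2$, then $\alpha>1$. By (3.2), $\int_Jy^2\le C|J|^{\beta_1}$ for $|J|\geq 1$, where

$$\beta_1=\tfrac13+\tfrac2{3(1+\alpha)}<\tfrac23<\beta .$$

A dyadic decomposition gives $\int_0^{T-l}(T-s)^{-\beta}y(s)^2ds\le Cl^{\beta_1-\beta}$, which proves (3.5).

If $d\ge3$, choose $r_1$ slightly larger than $\frac{2d}{d-2}$. Since $D<6$, we have $1-\frac2d<\frac1{r_1'}-\frac\alpha d<1$. The Hölder and Sobolev inequalities, applied inside and outside $B_1$, give $\|N(U)\|_{r_1'}\le C$. The dispersive decay rate in $L^{r_1}$ exceeds $1$, so $\|W(t)\|_{r_1}\le Cl^{-c}$. As $2<r<r_1$, interpolation with the $L^2$ bound proves (3.5).

Interpolating (3.5) with the $L^{a_0}Y$ bound, we fix $l$ so that $W$ is small in $L^a([T,\infty);Y)$ for every $T>l$. The first term of the decomposition is small for all large $T$. The last has norm at most $C\|y\|_{L^a(T-l,T)}^2$. Since $y$ is bounded and $a>3$, (3.2) shows that this tends to zero along a sequence $T\to\infty$. Hence $y\in L^a(0,\infty)$.

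### 3.5. Convergence in $H^1$

By (3.4) with $W=0$, we have $U\in L^{a_0}((0,\infty);Y)$, and $e^{-it\mathcal A}U(t)$ converges in $L^2$ to some $U_+$. The convergence also holds weakly in $H^1$. By (2.1), $\|U(t)-e^{it\mathcal A}U_+\|_Y\to0$, so $P(U(t))\to0$. Thus $\frac12K(t)\to H-Q(U_+)$. Since the free flow preserves $K$, strong convergence follows once we prove

$$H\le\tfrac12K(U_+)+Q(U_+). \tag{3.6}$$

Fix a small $\eta$, and fix $T$ such that $\|e^{it\mathcal A}U_+\|_Z+\|U\|_{L^aY}\le\eta$ on $[T,\infty)$. Let $U^n$ solve (1.1) with $U^n(n)=e^{in\mathcal A}U_+$. Then $H(U^n)$ converges to the right side of (3.6).

By (3.3) and continuity, $\|U^n\|_Z\le2\eta$ on the part of $[T,n]$ where $U^n$ exists. This bounds $P(U^n)$ and hence $K(U^n)$. So $U^n$ exists on $[T,n]$ and is uniformly bounded in $H^1$ there. By (3.4),

$$\|U^n(T)-U(T)\|_2\le C\|U^n(n)-U(n)\|_2\to0 .$$

Thus $U^n(T)\rightharpoonup U(T)$ in $H^1$. Weak lower semicontinuity of $H$ gives (3.6), and part 1 of Theorem 1 is proved. ∎

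## 4. Proof of Theorem 2 for $d\le4$

The last assertion of Theorem 2 follows from the first, because $G\le\frac D2H-\frac{D-4}4K$. Assume $G(U(t))\le-\delta<0$ on $[0,T^*)$. We find a function $\mathcal V$ with $\mathcal V'\le-c(1+\mathcal V^2)$. Since $\arctan\mathcal V$ is bounded, this forces $T^*<\infty$.

**The case $D>4$** is due to [DE]. Here $G\le-c(1+K)$, while $\mathcal E_R\le CR^{-\alpha}(1+K^{d/4})$. For large $R$, the function $\mathcal V=\int X_R\cdot p$ satisfies $\mathcal V'\le-\frac c2(1+K)$ by (2.5). Also $\mathcal V^2\le CR^2K$.

**The case $D=4$.** Now $d\in\{2,3\}$. Put

$$w=\frac{|x|}{\sqrt{R^2+|x|^2}},\qquad\theta=\sqrt{1-w^2},\qquad X=\theta x,\qquad\mathcal V=\int X\cdot p,\qquad K_w=\int w^2k .$$

Then $|X|=Rw$, so $\mathcal V^2\le CR^2K_w$. Moreover, $\nabla X\le\theta\,\mathrm{Id}\le(1-\frac12w^2)\mathrm{Id}$ and $\operatorname{div}_\alpha X=4\theta-\theta w^2=4+O(w^2)$. By (2.4),

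$$\mathcal V'\le G-\tfrac12K_w+C\int w^2|x|^{-\alpha}|U|^3+CR^{-2}.$$

Since $w\le|x|/R$ and $2-\alpha=d/2$, we have $w^2|x|^{-\alpha}\le R^{-\alpha}w^{d/2}$. Furthermore,

$$\int w^{3/2}|U|^3\le\|wU\|_6^{3/2}\|U\|_2^{3/2}\quad(d=3),\qquad\int w|U|^3\le C\|\nabla(w|U|^2)\|_1\|U\|_2\quad(d=2).$$

As $|\nabla w|\le1/R$, both right sides are at most $C(K_w+R^{-2})^{d/4}$. Young's inequality bounds the nonlinear error by $\frac14K_w+CR^{-2}$. For large $R$ we obtain $\mathcal V'\le-\frac\delta2-\frac14K_w$, as required. ∎

## 5. Dimension five

Let $d=5$ and $0<\alpha<\frac12$. For $I=[t_0,t_1]\subset[0,T^*)$ with $|I|\le1$, write

$$g^I=\int_Ig\,dt,\qquad A=\int_IK\,dt,\qquad K_\partial=K(t_0)+K(t_1).$$

All constants are independent of $I$. The key estimate is the following.

**Proposition 4.** *Let $\varepsilon=\alpha/10$. There is $A_0$ such that $A\ge A_0$ implies $K_\partial\ge A^{1+\varepsilon}$.*

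### 5.1. An $\varepsilon$-regularity lemma

For $y\in\mathbb R^5$ put

$$\Lambda_r(y)=\int_I\|U\|_{H^1(B(y,r))}^2dt+\|U(t_0)\|_{L^2(B(y,r))}\|U(t_0)\|_{H^1(B(y,r))}.$$

By Fubini and Cauchy–Schwarz,

$$\int\Lambda_r(y)\,dy\le C_r(1+A+K_\partial^{1/2}). \tag{5.1}$$

The next lemma is in the spirit of partial regularity theory [CKN].

**Lemma 5.** *There is $c_0>0$ such that, if $|y|\ge8$ and $\Lambda_4(y)\le c_0|y|^{2\alpha}$, then*
$$\int_I\int_{B(y,1)}|U|^3\le C\Lambda_4(y)^{3/2}.$$

*Proof.* Suppose $(i\partial_t+\mathcal A)V=F_1+F_2$ on $[t_0,t]$, with $F_1$ supported in a ball of radius $r$. Then

$$\|V\|_{L^6L^3}\le C\big(\|V(t_0)\|_{\dot H^{1/2}}+r^{1/2}\|F_1\|_{L^2L^2}+\|F_2\|_{L^3L^{3/2}}\big). \tag{5.2}$$

The first term comes from the Strichartz estimate in $L^6L^{30/13}$ and Sobolev embedding. For the second, combine that estimate with the dual of the local smoothing inequality [KPV],
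$$\||\nabla|^{1/2}e^{it\Delta}f\|_{L^2(\mathbb R\times B(x_0,r))}\le Cr^{1/2}\|f\|_2,$$
and apply the Christ–Kiselev lemma [CK], which is allowed since $2<6$. The third comes from the $|t|^{-5/6}$ decay from $L^{3/2}$ to $L^3$ and the Hardy–Littlewood–Sobolev inequality.

Write $\Lambda=\Lambda_4(y)$ and $g=(|y|/2)^{-\alpha}$. Translate $y$ to the origin, so that $|N(U)|\le Cg|U|^2$ on $B_4$. Let $\nu=1_{B_4}(|\nabla U|^2+|U|^2)^I\,dx$. Apply the one-dimensional weak $(1,1)$ maximal inequality to the image of $\nu$ under $x\mapsto|x|$. It yields $a\in[2,3]$ such that

$$\nu(B(z^*,r))\le C\Lambda r\qquad\text{whenever }|z^*|=a,\ r>0. \tag{5.3}$$

For $|z|<a$ put $r_z=(a-|z|)/4$ and $B^z=B(z,r_z)$. Let $z^*$ be a nearest point to $z$ on $\partial B_a$, and let $w=\min(1,6r_z/|x-z^*|)$. Then $w=1$ on the doubled ball $2B^z\subset B_a$, and $|\nabla w|\le w/|x-z^*|$. Summing (5.3) dyadically gives $\int w^2d\nu\le C\Lambda r_z$.

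Take $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. Hardy's inequality $\frac32\|f/|x-z^*|\|_2\le\|\nabla f\|_2$, applied to $f=w\chi U$, gives

$$\|w\chi U/|x-z^*|\|_2\le2\|w\nabla(\chi U)\|_2 .$$

Therefore

$$\int_I\int_{2B^z}\big(|\nabla U|^2+r_z^{-2}|U|^2\big)\le C\Lambda r_z. \tag{5.4}$$

Let $\chi_z$ be a standard cutoff, equal to $1$ on $B^z$ and supported in $2B^z$. Apply (5.2) to $V=\chi_zU$, with $F_1=[\mathcal A,\chi_z]U$ and $F_2=-\chi_zN(U)$. By (5.4), $r_z\|F_1\|_{L^2L^2}^2\le C\Lambda$. Since $\|\nabla\chi_z\|_5\le C$ and $H^1(B_4)\subset L^{10/3}(B_4)$, we also have

$$\|V(t_0)\|_{\dot H^{1/2}}^2\le\|V(t_0)\|_2\|\nabla V(t_0)\|_2\le C\Lambda .$$

Every $z'\in2B^z$ has $r_{z'}\ge r_z/2$, so a bounded number of balls $B^{z'}$ cover $2B^z$. Thus $\mathcal N(t)=\sup_z\|U\|_{L^6([t_0,t];L^3(B^z))}$ satisfies

$$\mathcal N\le C\Lambda^{1/2}+Cg\,\mathcal N^2 .$$

The function $\mathcal N$ is continuous because $U\in C(I;L^3)$, and $\mathcal N(t_0)=0$. If $g^2\Lambda$ is small, it follows that $\mathcal N(t_1)\le2C\Lambda^{1/2}$. Cover $B_1$ by a bounded number of balls $B^z$ and use Hölder's inequality in time. ∎

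### 5.2. A moving virial field

Write $x=(s,x')\in\mathbb R\times\mathbb R^4$ and $m(t,s)=\int\rho\,dx'$. Primes on functions denote $\partial_s$. The construction in the next lemma and its spatial estimates are due to Yang [Y]; see also [LY, Section 2]. We include the proof because we need quantitative bounds on the time derivative.

**Lemma 6.** *For each $\lambda\ge1$ there is a continuous function $f(t,s)$ on $(-T_*,T^*)\times\mathbb R$ with $0\le f\le M/\lambda$ and $0\le f'\le1$, such that $f'=1$ where $m\ge2\lambda$. Moreover, $\partial_tf,f''\in L^\infty_{t,\rm loc}L^2_s$, and for almost every $t$,*
$$\|\partial_tf\|_{L^1_s}^2+\int m\,(|\partial_tf|^2+|f''|^2)\,ds\le CK(t),$$
*with $C$ independent of $\lambda$.*

*Proof.* We have $\|(\sqrt m)'\|_2^2\le CK$, and $t\mapsto m(t)$ is continuous into $C_0(\mathbb R)$. Put $F=\int_{-\infty}^sm$ and $J=\int j_1\,dx'$. Then $\partial_tF=-J$ and $J^2\le Cm\int k\,dx'$. Define

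$$w_r(s)=2\int_0^1(1-\theta)\,m(s+\theta r)\,d\theta,\qquad w=\sup_{r\in\mathbb R}w_r\ge m .$$

Since $w_r\le2M/|r|$, we have $w\to0$ as $|s|\to\infty$, locally uniformly in $t$.

*One level.* For $\ell\in[\lambda,2\lambda]$ let $\Phi=\frac12\ell s^2-\int_0^sF$. Let $b\ge0$ be the difference between $\Phi$ and its convex envelope in $s$. Since

$$\Phi(s+r)-\Phi(s)-r\Phi'(s)=\tfrac12r^2(\ell-w_r(s)),$$

we have $\{b>0\}=\{w>\ell\}$, a bounded open set. The envelope is $C^1$ and is affine on each component $O$ of this set. Hence $f_\ell:=(F+b')/\ell$ equals $F/\ell$ on $\{b=0\}$ and has slope $1$ on each $O$. It follows that $f_\ell$ is Lipschitz in $s$, and that

$$0\le f_\ell\le\frac M\ell,\qquad f_\ell'=1_{\{w>\ell\}}+\frac m\ell1_{\{w\le\ell\}}\in[0,1],\qquad\int_Om=\ell|O|.$$

*Time derivative.* Let tildes denote values at a second time. Then

$$\int(b-\tilde b)'(f_\ell-\tilde f_\ell)=-\int b(1-\tilde f_\ell')-\int\tilde b(1-f_\ell')\le0,$$

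so $\|(b-\tilde b)'\|_2\le\|F-\tilde F\|_2$. The supports of $b$ are locally uniformly bounded. Thus $t\mapsto b$ is locally Lipschitz into $H^1(\mathbb R)$, and is differentiable for almost every $t$.

At such a time $\partial_tb$ vanishes on $\{b=0\}$, because $b\ge0$. Hence $\partial_tb'=0$ almost everywhere on that set, and $\int_O\partial_tb'=0$ for every component $O$. Also, $\partial_tf_\ell$ is constant on $O$, since $f_\ell'=1$ on the open space-time set $\{b>0\}$. Therefore

$$\partial_tf_\ell=-\frac J\ell\ \text{ a.e. on }\{b=0\},\qquad\partial_tf_\ell=-\frac{\int_OJ}{\int_Om}\ \text{ on }O .$$

This gives $\|\partial_tf_\ell\|_1\le\|J\|_1\le CK^{1/2}$ and $\int m|\partial_tf_\ell|^2\le\int_{\{m>0\}}J^2/m\le CK$.

*Averaging.* Let $f=\lambda^{-1}\int_\lambda^{2\lambda}f_\ell\,d\ell$. Only the assertions about $f''$ remain. Let $\mathcal M$ be the uncentred maximal operator. Since $|w_r'|\le2\mathcal M(m')\in L^2$, the function $w$ is locally absolutely continuous.

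For almost every $s$ we have $w'(s)=w_r'(s)$, where $r$ attains the supremum. If $r=0$, then $w=m$ and $w'=m'$ at $s$. If $r\ne0$, let $\bar m$ be the average of $m$ between $s$ and $s+r$. Direct computation gives

$$\partial_rw_r=\tfrac2r(\bar m-w_r),\qquad w_r'=\tfrac2r(\bar m-m).$$

So $\bar m=w(s)$. Since $\bar m$ is a value of $m$ between $s$ and $s+r$, in both cases

$$|w'|\le4\sqrt w\,\mathcal M\big((\sqrt m)'\big).$$

With $\hat w=\min(\max(w,\lambda),2\lambda)$ we have $\lambda f'=\hat w-\lambda+m\log(2\lambda/\hat w)$. Hence

$$|f''|\le C\lambda^{-1/2}1_{\{w<2\lambda\}}\mathcal M\big((\sqrt m)'\big).$$

The $L^2$ maximal inequality and $m\le w$ finish the proof. ∎

The next lemma bounds the pressure by the stress in an arbitrary, spatially varying direction.

**Lemma 7.** *Let $R\ge1$. Let $\Psi(x)$ be a smooth vector field with bounded derivatives that vanishes on $B_R$ and satisfies $\|\Psi\|_{C^2}\le1$. Then for $i=1,\dots,5$,*
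$$\Big|\int\Psi_i\,q^I\Big|\le C\Big(A\int S^I\Psi\cdot\Psi\Big)^{1/2}+C\big(R^{-\alpha/2}A+A^{1/2}+K_\partial^{1/2}\big).$$

*Proof.* We may take $i=1$. Let $f$ be given by Lemma 6 with $\lambda=R^\alpha$, and put $\delta=R^{-\alpha}$, so that $0\le f\le M\delta$. Since $\int|q|$ is not bounded by $CK$, the field $f\Psi$ needs a correction. Set $\varpi=|x|^{2\alpha}$, $\psi=\operatorname{div}_\alpha\Psi$, $g=f^2/2$ and

$$\begin{aligned}
\mathcal Z&=\psi g-\frac1\varpi\int_0^s\partial_1(\varpi\psi)(s_1,x')\,g(t,s_1)\,ds_1\\
&=\frac1\varpi\Big[(\varpi\psi)(0,x')\,g(t,0)+\int_0^s(\varpi\psi)(s_1,x')\,g'(t,s_1)\,ds_1\Big].
\end{aligned}$$

Then $\mathcal Z=0$ on $B_R$ and $\partial_1(\varpi\mathcal Z)=\varpi\psi ff'$. We have $|\nabla(\varpi\psi)|\le C\varpi$, and $\varpi(s_1,x')\le\varpi(x)$ on the segment of integration. Since $g$ is monotone in $s$, the second formula gives $|\mathcal Z|+|\nabla\mathcal Z|\le C\delta$. The first gives $|\partial_t\mathcal Z|\le C\delta(|\partial_tf|+\|\partial_tf\|_{L^1_s})$.

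The bounded field $X=f\Psi-\mathcal Ze_1$ satisfies

$$\operatorname{div}_\alpha X=\Psi_1-(1-f')(\Psi_1-f\psi),$$
$$\nabla X=f'\,\Psi\otimes e_1+O(\delta),\qquad\nabla\operatorname{div}X=f''\Psi_1e_1+O(1+\delta|f''|).$$

We use (2.4) for this field, integrated over $I$. To justify this, first mollify $f$ in $(t,s)$. The approximations of $f$ and $f'$ converge boundedly and pointwise. Those of $\partial_tf$ converge in $L^1\cap L^2(I\times\mathbb R)$, and those of $f''$ in $L^2(I\times\mathbb R)$. Since $m$ is bounded on $I\times\mathbb R$, every term passes to the limit.

On a four-dimensional slice, Sobolev's inequality gives $\int|U|^3dx'\le Cm^{1/2}\int k\,dx'$. As $1-f'$ vanishes where $m\ge2\lambda$,

$$\int(1-f')\,|\Psi_1-f\psi|\,|q|\,dx\le CR^{-\alpha}\lambda^{1/2}K=CR^{-\alpha/2}K .$$

Put $\Sigma(t)=(\int S\Psi\cdot\Psi)^{1/2}$. By (2.3), Lemma 6 and Cauchy–Schwarz,

$$\Big|\int\nabla X:S\Big|+\Big|\int\partial_tX\cdot p\Big|\le CK^{1/2}\Sigma+C\delta K .$$

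Integration by parts in $x'$ gives

$$\int f''\Psi_1\partial_1\tilde\rho=\int f''\,\Psi\cdot\nabla\tilde\rho+\int f''\tilde\rho\sum_{i\ge2}\partial_i\Psi_i .$$

The same estimates therefore yield

$$\Big|\int\nabla\operatorname{div}X\cdot\nabla\tilde\rho\Big|\le C\big(K^{1/2}\Sigma+\delta K+K^{1/2}\big).$$

The endpoint terms are $O(K_\partial^{1/2})$. Integrating over $I$ proves the lemma. ∎

### 5.3. Almost divergence-free stress on a thin set

The next lemma does not involve the equation. It is a quantitative relative of the rank and dimension estimates for divergence-free measures in [ADHR]. Heat flow was used for related dimension estimates by Stolyarov [St].

Let $\Gamma_\tau=(2\pi\tau)^{-5/2}e^{-|x|^2/2\tau}$. Denote the eigenvalues of a symmetric matrix by $\sigma_1\le\dots\le\sigma_5$.

**Lemma 8.** *For all $\varepsilon,\eta\in(0,1)$ there is $T_0$ with the following property. Let $T\ge T_0$. Let $S\ge0$ be a smooth symmetric matrix field and $q$ a smooth real function on $\mathbb R^5$. Suppose that $0\neq\mu\in L^1$ and*
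$$|q|+\operatorname{tr}S+T^{1/2}|\operatorname{div}S-\nabla q|\le\mu .$$
*Then, with $\mathcal L=\{\Gamma_1*\mu\le T^{\varepsilon-1}\|\mu\|_1\}$,*
$$\int\big(4q+\sigma_1(S)-\operatorname{tr}S\big)\le\eta\|\mu\|_1+4\int_{\mathcal L}\Gamma_1*|q| .$$

*Proof.* Normalize $\|\mu\|_1=1$ and put $\Upsilon=\log T$. In this proof constants depend only on $\varepsilon$ and $\eta$. For $1\le\tau\le T$, a subscript $\tau$ denotes convolution with $\Gamma_\tau$. Set

$$n=\mu_\tau,\qquad z=\log(\tau^{3/2}n),\qquad\mathcal T=\frac{q_\tau\mathrm{Id}-S_\tau}n,\qquad\ell=\frac{(4q+\sigma_1(S)-\operatorname{tr}S)_\tau}n .$$

The function $\Theta=(\ell,\mathcal T)$ is bounded by an absolute constant. Differentiating the Gaussian gives

$$n\big(|\nabla z|^2+|\nabla^2z|+|\nabla\Theta|^2+|\nabla^2\Theta|\big)\le C\big((1+|x|^2)\Gamma_\tau\big)*\mu\in L^1 .$$

This justifies the differentiations and integrations by parts below.

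*Step 1: basic estimates.* Let $\mathcal D=\partial_\tau-\frac12\Delta-\nabla z\cdot\nabla$. The heat equation gives

$$\frac d{d\tau}\int nW=\int n\,\mathcal DW,\qquad\mathcal D\Theta=0,\qquad\mathcal Dz=\frac3{2\tau}-\frac12|\nabla z|^2 .$$

Taking $W=|\Theta|^2$, for which $\mathcal DW=-|\nabla\Theta|^2$, we obtain $\int_1^T\!\int n|\nabla\Theta|^2\le C$. Cauchy–Schwarz gives $\int n|\nabla z|^2\le5/\tau$.

Call a term *negligible* if its absolute value is at most

$$Cn\Big(\Upsilon^{-2}|\nabla z|^2+\Upsilon^{-1}|\nabla z|\big(|\nabla\Theta|+T^{-1/2}\big)\Big).$$

By the two estimates just proved, a negligible term has integral $O(\Upsilon^{-1/2})$ over $[1,T]\times\mathbb R^5$. Finally, $e^{|x|^2/2\tau}n$ is a positive mixture of exponentials, hence log-convex. So

$$\nabla^2z\ge-\tau^{-1}\mathrm{Id}. \tag{5.5}$$

*Step 2: an almost monotone quantity.* Choose a smooth convex $g\ge0$ that vanishes on $(-\infty,\eta/4]$ and satisfies $\ell-\eta/2\le g(\ell)\le\ell_+$. Choose a smooth nonincreasing $F$ with $F=1$ on $(-\infty,-\Upsilon]$ and $F=0$ on $[(\varepsilon-1)\Upsilon,\infty)$, such that $|F'|\le C/\Upsilon$ and $|F''|\le C/\Upsilon^2$. Put

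$$W=g(\ell)F(z),\qquad\omega=-g(\ell)F'(z)\ge0 .$$

The chain rule gives

$$\mathcal DW=\tfrac12\omega\big(|\nabla z|^2-\tfrac3\tau\big)-\tfrac12Fg''|\nabla\ell|^2-\tfrac12gF''|\nabla z|^2-g'F'\,\nabla\ell\cdot\nabla z. \tag{5.6}$$

The second term is nonpositive. The last two are negligible after multiplication by $n$.

To treat the first term, note that $\sigma_1$ is concave, so $(\sigma_1(S))_\tau\le\sigma_1(S_\tau)$. Hence

$$n\ell\le4\big(q_\tau-\sigma_2(S_\tau)\big).$$

Where $\omega\ne0$ we have $\ell\ge\eta/4$, so $\mathcal T$ has at least two eigenvalues $\ge\eta/16$.

Let $0\le\varphi\le1$ be smooth, equal to $0$ on $(-\infty,\eta/32]$ and to $1$ on $[\eta/16,\infty)$. Define $\Pi=\varphi(\mathcal T)$ by functional calculus. Then

$$0\le\Pi\le\mathrm{Id},\qquad|\nabla\Pi|\le C|\nabla\Theta|,\qquad|\Pi\xi|\le C|\mathcal T\xi|,$$

and $\operatorname{tr}(\mathrm{Id}-\Pi)\le3$ where $\omega\ne0$.

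By hypothesis, $|\operatorname{div}(n\mathcal T)|\le T^{-1/2}n$. Thus $|\mathcal T\nabla z|\le T^{-1/2}+C|\nabla\Theta|$, and $n\omega\,\Pi\nabla z\cdot\nabla z$ is negligible. For the complementary part, use $n\nabla z=\nabla n$ and integrate by parts:

$$\int n\omega\,(\mathrm{Id}-\Pi)\nabla z\cdot\nabla z=-\int n\omega\,(\mathrm{Id}-\Pi):\nabla^2z-\int n\operatorname{div}\big(\omega(\mathrm{Id}-\Pi)\big)\cdot\nabla z .$$

By (5.5), the first term on the right is at most $\frac3\tau\int n\omega$. The second integrand is negligible. Inserting this in (5.6) gives

$$\int nW\Big|_{\tau=T}\le\int nW\Big|_{\tau=1}+C\Upsilon^{-1/2}. \tag{5.7}$$

*Step 3: the endpoints.* At $\tau=T$ we have $n\le T^{-5/2}$, so $F(z)=1$. The left side of (5.7) is therefore at least $\int(4q+\sigma_1(S)-\operatorname{tr}S)-\eta/2$. At $\tau=1$, the factor $F(z)$ vanishes outside $\mathcal L$, and $nW\le n\ell_+\le4\,\Gamma_1*|q|$. Take $T_0$ so large that $C\Upsilon^{-1/2}\le\eta/2$. ∎

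### 5.4. Proof of Proposition 4

Suppose that along a sequence of intervals $A\to\infty$ and $K_\partial\le A^{1+\varepsilon}$. The notation $o(\cdot)$ refers to this sequence. Put $R=A^{1/2-2\varepsilon}$. Since $\varepsilon<1/20$, we have $R^\alpha\ge A^{4\varepsilon}$.

Choose a smooth logarithmic cutoff $0\le\chi\le1$, equal to $1$ on $B_R$ and to $0$ outside $B_{RA^\varepsilon}$, with

$$|\nabla^l\chi|\le C_l|x|^{-l}/\log A\qquad(l\ge1).$$

Put $\zeta=1-\chi$. The error term in Lemma 7 is $o(A)$. Taking $\Psi$ proportional to $\psi e_1$ in that lemma, we get

$$\Big|\int\psi\,q^I\Big|\le CA\|\psi\|_{C^2} \tag{5.8}$$

for smooth $\psi$ that have bounded derivatives and vanish on $B_R$.

*Step 1: the interior.* Use (2.4) with $X=\chi x$. We have $\nabla X=\chi\,\mathrm{Id}+O(1/\log A)$ and $\operatorname{div}_\alpha X=D\chi+x\cdot\nabla\chi$. By (5.8), the contribution of $x\cdot\nabla\chi$ is $O(A/\log A)$. The endpoint terms are $O(RA^\varepsilon K_\partial^{1/2})=O(A^{1-\varepsilon/2})$, and the term with $\tilde\rho$ is $O(A^{1/2})$. Thus

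$$D\int\chi q^I=\int\chi k^I+o(A). \tag{5.9}$$

*Step 2: the least eigenvalue controls the exterior pressure.* Fix an even $0\le\phi\in C_c^\infty(B_1)$ of integral one, and put

$$S^*=\phi*(\zeta S^I),\qquad q^*=\phi*(\zeta q^I).$$

For a measurable vector field $\xi$ with $|\xi|\le1$, let $\Xi=\phi*\xi$ and $\Psi=\zeta\Xi$. Then $\|\Psi\|_{C^2}\le C$ and $\int\Psi_iq^I=\int\xi_iq^*$. Jensen's inequality and $\zeta^2\le\zeta$ give

$$\int S^I\Psi\cdot\Psi\le\int S^*\xi\cdot\xi .$$

Let $\mathbf n(x)$ be a measurable unit eigenvector for $\sigma_1(S^*(x))$. For each $i$, apply Lemma 7 with $\xi=(\operatorname{sgn}q^*)\,\mathbf n_i\,\mathbf n$. Summing over $i$ gives

$$\|q^*\|_1\le C\Big(A\int\sigma_1(S^*)\Big)^{1/2}+o(A). \tag{5.10}$$

In particular, $\|q^*\|_1\le CA$.

*Step 3: the divergence is small.* For arbitrary $|\xi|\le1$, use (2.4) with $X=\zeta\Xi$. We have

$$\nabla X=\zeta\nabla\Xi+O(1/R),\qquad\operatorname{div}_\alpha X=\zeta\operatorname{div}\Xi+\psi,$$

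where $\psi=\Xi\cdot(\nabla\zeta+2\alpha\zeta x/|x|^2)$ satisfies $\|\psi\|_{C^2}\le C/R$. Moreover,

$$\int\zeta\big(\nabla\Xi:S^I-q^I\operatorname{div}\Xi\big)=-\int\xi\cdot(\operatorname{div}S^*-\nabla q^*).$$

Use (5.8) and take the supremum over $\xi$. This gives

$$\|\operatorname{div}S^*-\nabla q^*\|_1\le C\big(K_\partial^{1/2}+A^{1/2}+A/R\big)\le CA/R. \tag{5.11}$$

*Step 4: the exterior.* Apply Lemma 8 to $S^*$ and $q^*$, with $T=R^2$ and

$$\mu=|q^*|+\operatorname{tr}S^*+R\,|\operatorname{div}S^*-\nabla q^*|+\Lambda_5 .$$

By (5.1), (5.10) and (5.11), $\|\mu\|_1\le CA$. Since $T=A^{1-4\varepsilon}$, we have $\Gamma_1*\mu\le CA^{5\varepsilon}$ on $\mathcal L$. We claim that

$$\int_{\mathcal L}\Gamma_1*|q^*|=\int|q^*(y)|\int_{\mathcal L}\Gamma_1(x-y)\,dx\,dy=o(A).$$

Only points with $|y|\ge R-1$ contribute. We split them into two classes.

If $\Lambda_4(y)\le A^{6\varepsilon}$, then Lemma 5 applies for large $A$, because $R^{2\alpha}\ge A^{8\varepsilon}$. It gives

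$$|q^*(y)|\le CR^{-\alpha}\Lambda_4(y)^{3/2}\le CA^{-\varepsilon}\Lambda_4(y).$$

By (5.1), these points contribute $O(A^{1-\varepsilon})$.

If $\Lambda_4(y)>A^{6\varepsilon}$, then $\mu\ge\Lambda_5>A^{6\varepsilon}$ on $B(y,1)$. Thus $\Gamma_1*\mu(x)\ge cA^{6\varepsilon}e^{-|x-y|^2}$, and every $x\in\mathcal L$ satisfies $|x-y|^2\ge\varepsilon\log A-C$. The inner integral is therefore $o(1)$, uniformly in such $y$. These points contribute $o(1)\|q^*\|_1=o(A)$, and the claim follows.

Since $\eta$ in Lemma 8 is arbitrary and $T\to\infty$, we conclude that

$$4\int\zeta q^I+\int\sigma_1(S^*)\le\int\zeta k^I+o(A). \tag{5.12}$$

*Step 5: the contradiction.* Add (5.9) and (5.12), and use (2.2):

$$(D-4)\int\chi q^I+\int\sigma_1(S^*)\le o(A).$$

The second term is nonnegative, and by (5.9) the first is at least $-o(A)$. So both are $o(A)$. By (5.10), $\int\zeta q^I=\int q^*=o(A)$ as well. Hence $\int q^I=o(A)$. But (2.2) gives $4\int q^I=A+O(1)$, a contradiction. ∎

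### 5.5. Proof of Theorem 3

For $t\ge1$ and $0\le s\le\frac12$ let $A(s)=\int_{t-s}^{t+s}K$. By Proposition 4, $A'(s)\ge A(s)^{1+\varepsilon}$ whenever $A(s)\ge A_0$. If $A(\frac14)\ge A_0$, integration over $[\frac14,\frac12]$ gives $A(\frac14)^{-\varepsilon}\ge\varepsilon/4$. Therefore

$$\int_{t-1/4}^{t+1/4}K\le\max\big(A_0,(4/\varepsilon)^{1/\varepsilon}\big)\qquad(t\ge1).$$

Since $K$ is bounded on $[0,1]$, the theorem follows. ∎

### 5.6. Proof of Theorem 2 for $d=5$

Suppose that $T^*=\infty$ and $G\le-\delta<0$ on $[0,\infty)$. By Theorem 3 there are times $t_n\in[\frac n2,\frac{n+1}2]$ with $K(t_n)\le C$.

On each interval $[t_n,t_{n+1}]$, both $\sup_y\Lambda_4(y)$ and $\int\Lambda_4$ are bounded independently of $n$. So Lemma 5 applies for all sufficiently large $|y|$. Integrating its conclusion in $y$ gives

$$\int_{t_n}^{t_{n+1}}\int_{|x|>R}|q|\le CR^{-\alpha}$$

for all large $R$, uniformly in $n$. By (2.5),

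$$-CR\le\Big[\int X_R\cdot p\Big]_{t_0}^{t_n}\le-\delta\,\frac{n-1}2+CnR^{-\alpha}.$$

Fix $R$ with $CR^{-\alpha}<\delta/4$ and let $n\to\infty$. This is a contradiction. Theorem 2 is proved, and with it part 2 of Theorem 1. ∎
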